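\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\vv}{\mathbb{V}}
\newcommand{\ww}{\mathbb{W}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Mbar}{\overline{\sM}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\bm}{\mathbf{m}}
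\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[The Chow ring of the universal Picard stack]{The Chow ring of the universal Picard stack is tautological exactly in genus at most nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rational Chow ring of the universal Picard stack $\sJ^d_g$ of degree $d$ line bundles on smooth complex curves of genus $g \geq 2$ is generated by tautological classes if and only if $g \leq 9$. Together with Yin's calculation of tautological relations, this determines the Chow ring for $g \leq 7$ and all $d$. We also show that, in every genus, all classes supported over the trigonal locus are tautological.
\end{abstract}

\maketitle

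\section{Introduction}

Many of the most useful cycles on moduli spaces of curves, such as Brill--Noether loci and double ramification cycles, are defined by conditions on a line bundle. They originate on the universal Picard stack $\sJ^d_g \to \sM_g$, which parametrizes smooth curves of genus $g$ with a line bundle of degree $d$. If $f$ is the universal curve over $\sJ^d_g$ and $\sL$ is the universal line bundle, the \emph{twisted kappa classes} are
\[\kappa_{i,j} = f_*\big(c_1(\omega_f)^{i+1} c_1(\sL)^j\big) \in A^{i+j}(\sJ^d_g), \qquad i \geq -1,\ j \geq 0.\]
They generate the \emph{tautological ring}. The first question about the Chow ring of $\sJ^d_g$ is whether it contains anything else.

For $\sM_g$, the corresponding question has been answered one genus at a time by stratifying according to gonality; see \cite{CL789} for genus $7$, $8$, $9$ and for the history. Larson \cite{La} proposed the same approach for $\sJ^d_g$. She carried out its first step by computing the Chow ring over the hyperelliptic locus, which settles the case $g = 2$. Our main theorem answers the question in every genus. We work over $\mathbb{C}$, and Chow groups have rational coefficients.

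\begin{thm} \label{main}
Let $g \geq 2$ and let $d$ be any integer. The Chow ring $A^*(\sJ^d_g)$ is generated by the twisted kappa classes if and only if $g \leq 9$.
\end{thm}

The bound matches the birational geometry of the universal Jacobian, which is unirational for $g \leq 9$ \cite{Ve} and has nonnegative Kodaira dimension for $g \geq 10$ \cite{FV}. Neither fact implies the corresponding half of the theorem. In particular, unirationality gives no control over cycles supported over special curves, and these account for most of the proof.

Let $J^d_g$ be the rigidification of $\sJ^d_g$. Then $A^*(\sJ^d_g) = A^*(J^d_g)[\kappa_{0,1}]$, and the ring $A^*(J^d_g)$ does not depend on $d$ (Section \ref{aux}). Theorem \ref{main} converts results of Looijenga \cite{Lo}, Faber \cite{Fa} and Yin \cite{Yin} on tautological rings into statements about all cycles.

\begin{cor} \label{structure}
For $2 \leq g \leq 9$, the ring $A^*(J^d_g)$ is finite dimensional, vanishes in codimension greater than $2g-2$, and is one dimensional in codimension $2g-2$. For $g \leq 7$, the product pairing into codimension $2g-2$ is perfect.
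\end{cor}

The pairing is computed by the explicit formula \eqref{wick}, so the corollary determines all relations when $g \leq 7$. For example, with $\theta$ and $\kappa_1$ in codimension $1$ and $\gamma$ in codimension $2$,
\begin{equation} \label{genus3}
A^*(J^d_3) \cong \frac{\qq[\theta, \kappa_1, \gamma]}{\langle \theta^4,\ \kappa_1^2,\ \theta\gamma,\ \kappa_1\gamma,\ 4\gamma^2 - 7\kappa_1\theta^3 \rangle}.
\end{equation}
We do not determine the ideal of relations for $g = 8, 9$.

Part of the argument is independent of the genus, and it yields the next stratum after the one treated in \cite{La}.

\begin{thm} \label{trig}
For all $g \geq 2$ and all $d$, every class in $A^*(\sJ^d_g)$ supported over the locus of curves of gonality at most $3$ is tautological.
\end{thm}

\subsection{Overview of techniques}
The Jacobian is dominated by the $g$th power of the curve, so it is natural to study pointed curves. As in \cite{CLn}, one embeds the curve in a simple variety and requires its equations to vanish at the marked points. This works as long as the points impose independent conditions, which for $g$ points fails in the genera we need.

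Our main observation is that, on the Jacobian, the failure can be absorbed by an induction. Suppose $C$ lies on a rational surface with normal bundle $\omega_C \otimes M$. A divisor $D$ imposes independent conditions unless $M^{-1}(D)$ is effective. If $\deg M > 0$, the bad divisors are therefore represented, after a translation, by effective divisors of \emph{smaller} degree. Section \ref{strat} turns this into a general criterion. The general curve of genus $9$ lies exactly on the borderline, since $M$ is trivial for its Mukai model. In that case we lower the degree by convolving with a canonical divisor, and we show that this operation is invertible.

It remains to cover $\sM_g$ by proper families of such models, each with tautological fundamental class. Section \ref{covers} treats covers of $\pp^1$ of degree $3$ and $4$. It includes the bielliptic curves, which need their own argument. Section \ref{plane} treats plane models with arbitrary singularities, and Section \ref{low} assembles the pieces. In Section \ref{high} we find non-tautological classes for $g \geq 10$, and in Section \ref{rels} we prove Corollary \ref{structure}.

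\begin{rem}
We indicate what can be extracted from earlier work. For $g \leq 5$, tautological generation can also be deduced from the results of Canning and Larson \cite{CLn} on $\sM_{g,n}$. The cases $6 \leq g \leq 9$ are the heart of this paper. The condition $\deg M > 0$ also underlies the theorems of Ellingsrud--Str{\o}mme \cite{ES} and Markman \cite{Ma} for sheaves on a fixed surface, which are proved by a different method.

In the other direction, van Zelm \cite{vZ} and Arena et al.\ \cite{Ar}, building on Graber and Pandharipande \cite{GP}, found non-tautological classes on $\sM_g$ for $g = 12$ and $g \geq 16$, and on $\sM_{11,2}$ and $\sM_{15,2}$. We use the same bielliptic cycles, together with the local systems studied by Petersen \cite{Pe}, to treat all $g \geq 11$ at once. The holomorphic form that we use in genus $10$ appears in work of Chen and Hu \cite{CH}, following \cite{FV}. For extensions of \cite{La} within the hyperelliptic locus, see \cite{GS}.
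\end{rem}

\section{Tautological classes on auxiliary stacks} \label{aux}

Products of stacks over $\sM_g$ are fibered over $\sM_g$. We write $f: \sC \to \sM_g$ for the universal curve and for any base change of it, $\omega$ for its dualizing sheaf, and $\psi = c_1(\omega)$. Projective and Grassmann bundles parametrize subspaces. We use freely that a proper surjection of Deligne--Mumford stacks is surjective on Chow groups. A $\mu_n$-gerbe has the same Chow groups as its base, and we do not distinguish between the two.

\subsection{The rigidification}
Write $J^d = J^d_g$ and $J = J^0$, and let $p: J \to \sM_g$ be the projection. The Deligne pairing $\langle \sL, \omega \rangle$ is a line bundle on $\sJ^d_g$ with first Chern class $\kappa_{0,1}$, and scalars act on it with weight $2g-2$. The complement $\widetilde{J}^d$ of its zero section is therefore a $\mu_{2g-2}$-gerbe over $J^d$ (compare \cite[Section 6.4]{La}). By our convention, $J^d \times \sC$ thus carries a universal line bundle $A$, and we set $\ell = c_1(A)$. Under the map to $J^d$ defined by a family of line bundles $L$, the class $\ell$ pulls back to
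\begin{equation} \label{ell}
c_1(L) - \tfrac{1}{2g-2} f^*f_*(\psi \, c_1(L)).
\end{equation}

The tensor product map $\widetilde{J}^d \times \mathrm{B}\Gm \to \sJ^d_g$ is also a $\mu_{2g-2}$-gerbe. Hence
\[A^*(\sJ^d_g) = A^*(J^d)[\kappa_{0,1}], \qquad c_1(\sL) = \ell + \tfrac{1}{2g-2}\kappa_{0,1},\]
and likewise for the Chow groups over any substack of $\sM_g$. It therefore suffices to prove our theorems for $J^d$, with the classes $\kb_{i,j} = f_*(\psi^{i+1}\ell^j)$ in place of the $\kappa_{i,j}$.

We also recall the decomposition $A^*(J) = \bigoplus_{i=0}^{2g} A_{[i]}$, in which $[N]_*$ acts on $A_{[i]}$ by $N^i$ \cite{DM,Ku}. It holds for any abelian scheme over a smooth quasi-projective base, and hence over $\sM_g$ by taking invariants on a level cover. It is a grading for the Pontryagin product $*$, and $A_{[0]}$ consists of the classes pushed forward from the zero section. In particular,
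\begin{equation} \label{nilp}
u^{*(2g+1)} = 0 \qquad \text{whenever } p_*u = 0.
\end{equation}

\subsection{Standard stacks}
On $J^e \times \sC$, embed $A$ as a subbundle of $A \otimes \omega^N \otimes f^*(f_*\omega^N)^\vee$ for some $N \gg 0$. Pushing forward this bundle and the quotient gives a complex of vector bundles $K^0 \to K^1$ computing $Rf_*A$. By Grothendieck--Riemann--Roch, the Chern classes of $K^0$ and $K^1$ are polynomials in the $\kb_{i,j}$. Let $\Gr^r_e = \Gr(r+1, K^0)$, with universal subbundle $S$. The stack of linear series $G^r_e \subset \Gr^r_e$ is the zero locus of $S \to K^1$. Its expected dimension is
\begin{equation} \label{expdim}
4g - 3 - (r+1)(g-e+r).
\end{equation}

A \emph{standard stack} is a finite product $X$ of stacks of the form $\sC^{(m)}$ (the symmetric power), $J^e$ and $\Gr^r_e$. It is smooth and proper over $\sM_g$. Each factor gives a \emph{distinguished class} in $A^1(X \times \sC)$, namely the universal divisor in the first case and $\ell$ in the other two. The \emph{tautological ring} $R^*(X)$ is generated by the Chern classes of the bundles $S$ and by the pushforwards under $f$ of monomials in $\psi$ and the distinguished classes. A class on an open substack of $X$ is tautological if it is restricted from $R^*(X)$.

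The diagonal of $\sC^2$ satisfies $\Delta^2 = -\psi\Delta$. It follows that $R^*(X \times \sC)$ is generated over $R^*(X)$ by $\psi$ and the distinguished classes, so that $f_*R^*(X \times \sC) \subset R^*(X)$.

A morphism $u: X' \to X$ of standard stacks over $\sM_g$ is \emph{tautological} if the Chern classes of the bundles $S$ pull back into $R^*(X')$ and the distinguished classes pull back into $R^*(X' \times \sC)$. Projections, diagonals and the maps $\sC^m \to \sC^{(m)}$ are tautological. By \eqref{ell}, so is any map to $J^e$ defined by a line bundle with tautological first Chern class.

\begin{lem} \label{funct}
If $u$ is tautological, then $u^*$ and $u_*$ preserve tautological classes.
\end{lem}

\begin{proof}
The claim for $u^*$ follows from base change. Next consider projections. We have already treated $X \times \sC \to X$, and the case $X \times \sC^{(m)} \to X$ follows by pulling back to $X \times \sC^m$. For $X \times \Gr^r_e \to X \times J^e$, polynomials in the Chern classes of $S$ push forward to polynomials in those of $K^0$.

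For $q: X \times J^e \to X$, choose $n \geq g$ congruent to $e$ modulo $2g-2$. The Abel--Jacobi map, twisted by a power of $\omega$, is a tautological surjection $a: X \times \sC^n \to X \times J^e$. The class $\sum \psi_i$ is relatively ample, so $a_*(\sum \psi_i)^{n-g}$ is a positive number $c$. Then
\[c \cdot q_*\alpha = (q \circ a)_*\big(a^*\alpha \cdot (\textstyle\sum \psi_i)^{n-g}\big),\]
which is tautological when $\alpha$ is.

In general, $u_*$ is given by pulling back to $X' \times X$, multiplying by the graph of $u$, and projecting. The graph is a pullback of the diagonal of $X$, so it remains to see that the diagonal of each factor is tautological. For $\sC^{(m)}$, it is the zero locus of a section of the rank $m$ bundle $f_*(\O(D_1)|_{D_2})$. For $J^e$, it is a pullback of the zero section of $J$. That section is the image of $G^0_0$, which has the expected dimension. For $\Gr^r_e$, it is the zero locus of $S_1 \to K^0/S_2$ over the diagonal of $J^e$.
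\end{proof}

The following is well known.

\begin{lem} \label{degree}
The map $\phi: J^d \to J$, $L \mapsto L^{2g-2} \otimes \omega^{-d}$, induces an isomorphism of Chow rings that identifies the tautological rings.
\end{lem}

\begin{proof}
Pass to a finite \'etale Galois cover of $\sM_g$ over which $\phi^{-1}(0)$ has a section. There $\phi$ becomes multiplication by $2g-2$, which acts bijectively on Chow groups. Taking invariants, $\phi^*$ is bijective. Its inverse is a multiple of $\phi_*$, and Lemma \ref{funct} applies to both maps.
\end{proof}

From now on we may therefore take $d = 0$.

\subsection{Good loci}
Let $X^\circ$ be open in a standard stack $X$. We call a closed substack $Z \subset X^\circ$ \emph{good} if every class in $A_*(Z \times J)$ pushes forward to a tautological class on $X^\circ \times J$. Our goal is to show that $\sM_g$ itself is good for $g \leq 9$. Excision and Lemma \ref{funct} give two rules.
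\begin{enumerate}
\item[(G1)] If $Z' \subset Z$ is good in $X^\circ$ and $Z \smallsetminus Z'$ is good in $X^\circ \smallsetminus Z'$, then $Z$ is good in $X^\circ$.
\item[(G2)] If $X'$ is standard and $Z$ is good in $X^\circ \times X'$, then the image of $Z$ is good in $X^\circ$.
\end{enumerate}

\begin{lem} \label{hyp}
The hyperelliptic locus is good in $\sM_g$.
\end{lem}

\begin{proof}
Its class is tautological because $G^1_2$ has the expected dimension. By \cite[Theorem 1.1]{La}, the Chow ring of the universal Picard stack over it is generated by the restrictions of $\kappa_{0,1}$ and $\kappa_{-1,2}$. Now apply the projection formula.
\end{proof}

\section{Stratifying the Jacobian} \label{strat}

Let $X^\circ$ be open in a standard stack $X$, and let $\beta: V \to X^\circ$ be a proper morphism from a smooth Deligne--Mumford stack. For $X'$ standard, we call a class on an open substack of $V \times X'$ tautological if it is pulled back from $R^*(X \times X')$. By Lemma \ref{funct} and base change, tautological morphisms $X \times X' \to X \times X''$ over $X$ push tautological classes on $V \times X'$ to tautological classes on $V \times X''$.

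Fix one of the following two conditions on an effective divisor $D$ in a fiber of $V \times \sC \to V$:
\begin{enumerate}
\item[(a)] $h^0(M^{-1}(D)) = 0$, where $M$ is a fixed line bundle on $X \times \sC$ with tautological first Chern class and relative degree $\mu > 0$;
\item[(b)] $h^0(\O(D)) = 1$.
\end{enumerate}
Let $V_n \subset V \times \sC^n$ be the open substack where $x_1, \ldots, x_n$ are distinct and $D = \sum x_i$ satisfies the chosen condition. Note that $V_0 = V$.

\begin{prop} \label{criterion}
Suppose that $\beta_*[V]$ is tautological and that $A^*(V_n)$ is tautological for all $n \geq 0$. Then $\beta(V)$ is good in $X^\circ$.
\end{prop}

\begin{proof}
Define $V_n' \supset V_n$ by the same condition on $D$, but allowing the points to coincide. Either condition for $D$ implies the same condition for $D_{\mathrm{red}}$. So when we stratify $V_n'$ by partial diagonals, each stratum is open in some $V_j$. By excision, $A^*(V'_n)$ is tautological.

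Let $a_n: V \times \sC^n \to V \times J^n$ be the Abel--Jacobi map and let $W_n$ be its image, with $W_n$ empty for $n < 0$. We show by induction on $n$ that every class on $V \times J^n$ supported on $W_n$ is tautological.

Let $W_n' \subset W_n$ be the closed locus of line bundles $L$ with $h^0(L \otimes M^{-1}) > 0$ in case (a), or with $h^0(L) \geq 2$ in case (b). Then $a_n$ restricts to a proper surjection $V_n' \to W_n \smallsetminus W_n'$. Hence $A_*(W_n)$ is spanned by the pushforwards of tautological classes on $V \times \sC^n$ and by classes supported on $W'_n$. It remains to treat a class $\alpha$ of the second kind.

In case (a), tensoring with $M^{-1}$ is a tautological isomorphism with tautological inverse, and it carries $W'_n$ into $W_{n-\mu}$. So $\alpha$ is tautological by induction.

In case (b), let $b: J^k \times \sC \to J^{k-1}$ be the map $(L,x) \mapsto L(-x)$, and define
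\[\partial: A^*(V \times J^k) \to A^*(V \times J^{k-1}), \qquad \partial \alpha = b_*(\psi \cdot f^*\alpha).\]
This operator preserves tautological classes. Our class $\alpha$ is supported where $h^0(L) \geq 2$, so $\partial\alpha$ is supported on $W_{n-1}$ and is tautological by induction.

Let $\Phi$ be the endomorphism of $A^*(V \times J^n)$ given by $\partial^{2g-2}$ followed by tensoring with $\omega$. It preserves tautological classes, and $\Phi\alpha$ is tautological. By construction, $\Phi$ is the Pontryagin product with a class $u \in A^g(J)$, namely the pushforward of $\psi_1 \cdots \psi_{2g-2}$ under $(x_i) \mapsto \omega(-\sum x_i)$. We have $p_*u = N$, where $N = (2g-2)^{2g-2}$. Applying \eqref{nilp} to $u - N[0]$ shows that $\Phi - N$ is nilpotent. Thus $\Phi$ is invertible, and its inverse is a polynomial in $\Phi$. Hence $\alpha$ is tautological, which completes the induction.

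For $n = 2g-2$ we have $W_n = V \times J^n \cong V \times J$. So $A^*(V \times J)$ is tautological. It surjects onto $A_*(\beta(V) \times J)$, and the projection formula finishes the proof.
\end{proof}

\section{Covers of degree three and four} \label{covers}

\subsection{The structure theorem}
Let $k = 3$ or $4$, and let $\alpha: C \to \pp^1$ be a cover of degree $k$. Put
\[E = (\alpha_*\O_C/\O_{\pp^1})^\vee \qquad \text{and, for $k=4$,} \qquad F = \ker(\Sym^2 E \to \alpha_*\omega_\alpha^{2}).\]
The bundle $E$ has rank $k-1$ and degree $g+k-1$. The map defining $F$ is surjective, $F$ has rank $2$, and $\det F \cong \det E$.

By the theorem of Casnati and Ekedahl \cite{CE}, $C$ embeds in $\pp E^\vee$ with $\O(1)|_C = \omega_\alpha$. Its image is the zero scheme of a section of
\[\W = \O(3) \otimes \det E^\vee \quad (k=3), \qquad \W = \O(2) \otimes F^\vee \quad (k=4).\]
This works in families, as follows (see also \cite{CLH}). Let $\N_3$ be the stack of bundles $E$ on a genus $0$ curve, and let $\N_4$ be the stack of triples $(E, F, \det F \cong \det E)$. Then the Hurwitz stack $\H_k$ is an open substack of the stack of pairs consisting of a point of $\N_k$ and a section of $\W$. We write $\rho: \H_k \to \N_k$ for the projection, and we replace $\N_k$ by a finite type open substack containing its image.

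The stack $\H_k$ is also the base point free locus in $G^1_k$. It is smooth of the expected dimension $2g+2k-5$, and it equals $G^1_k$ over the curves of gonality at least $k$. Tautological classes on $\H_k \times \sC^n$ are those restricted from $\Gr^1_k \times \sC^n$.

\begin{lem} \label{ce}
The image of $\rho^*: A^*(\N_k) \to A^*(\H_k)$ is tautological.
\end{lem}

\begin{proof}
Let $\pi$ be the universal genus $0$ curve and let $z = -\frac12 c_1(\omega_\pi)$. By \cite[Lemma 2.3]{La}, $A^*(\N_k)$ is generated by $z^2$, which is pulled back from the base, and by the coefficients of $1$ and $z$ in the Chern classes of $E$ and $F$. (For $k = 4$, we use that $\N_4$ is a $\Gm$-torsor over the stack of pairs $(E,F)$.)

Over $\H_k$, the genus $0$ curve is $\pp S^\vee$. So $z^2 = \frac14 c_1(S)^2 - c_2(S)$ and $\alpha^*z = \ell - \frac12 c_1(S)$ are tautological. If $\xi$ is a tautological class on $\H_k \times \sC$, the coefficients of $\alpha_*\xi$ are $f_*(\xi \cdot \alpha^*z)$ and $f_*\xi$, which are tautological. Now apply Grothendieck--Riemann--Roch to $\alpha_*\O$ and $\alpha_*\omega_\alpha^2$.
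\end{proof}

\subsection{Balanced covers}
For $k = 4$, write $F = \O(f_1) \oplus \O(f_2)$ with $f_1 \leq f_2$, so that $f_1 + f_2 = g+3$. We call the cover \emph{balanced} if $f_2 - f_1 \leq 1$.

\begin{prop} \label{balanced}
Let $U \subset \sM_g$ be an open substack of curves of gonality at least $k$. If $k = 4$, assume that every degree $4$ cover $C \to \pp^1$ with $C \in U$ is balanced. Then the $k$-gonal locus is good in $U$.
\end{prop}

\begin{proof}
By (G2), it is enough to apply Proposition \ref{criterion}(a) to $V = G^1_k|_U \subset \Gr^1_k|_U$. Its class is a tautological top Chern class. We take
\[M = \omega^2 \otimes A^{4-g} \quad (k=3), \qquad M = \omega \otimes A^{4-f_2} \quad (k=4).\]
The degrees are $g+8$ and $2g + 14 - 4f_2 \geq 6$ respectively. On each curve $\omega_\alpha = \omega \otimes A^2$. So $\W|_C$ is $\omega \otimes M$ for $k=3$, and $\omega \otimes M \otimes (\O \oplus A^{f_2-f_1})$ for $k = 4$. By Serre duality, $H^1(C, \W(-D)) = 0$ at every point of $V_n$.

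The sheaf $\W \otimes \I_C$ on $\pp E^\vee$ has no higher cohomology. For $k = 3$, it is $\O$. For $k = 4$, use the Koszul sequence
\[0 \to \W^\vee \to \End F \otimes \O \to \W \otimes \I_C \to 0.\]
Here $\W^\vee$ has no cohomology on the fibers of $\pp E^\vee$, and $H^1(\End F) = 0$ because $F$ is balanced. Consequently $\W \otimes \I_D$ has no higher cohomology on $\pp E^\vee$.

By cohomology and base change, $V_n$ is thus open in a vector bundle over an open substack of the $n$th fiber power of $\pp E^\vee$ over $\N_k$. So $A^*(V_n)$ is generated by $A^*(\N_k)$ and by the classes $z$ and $c_1(\O(1)) = \psi + 2z$ at the $n$ points. These are tautological by Lemma \ref{ce} and its proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trig}]
Combine Lemma \ref{hyp} and Proposition \ref{balanced} using (G1). Lemma \ref{degree} transfers the result to all $d$.
\end{proof}

\subsection{The conic bundle of a tetragonal curve}
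For $k = 4$, the curve is cut out by two quadratic forms $q_i \in H^0(\Sym^2E(-f_i))$. The determinant $\det q_2$ is a section of $\O(2f_1 - f_2)$. The following facts are essentially contained in \cite[Section 6]{Sc}; we prove them in the form we need.

\begin{lem} \label{conic}
Let $\alpha: C \to \pp^1$ be a cover of degree $4$.
\begin{enumerate}
\item If $\det q_2 \neq 0$, then $f_2 \leq 2f_1$. Moreover, either $C$ has a $g^2_{f_1+2}$, or $f_2 = 2f_1$ and $C$ has a $g^3_{f_1+4}$.
\item If $\det q_2 = 0$, then $f_1$ is even, and $\alpha$ factors through an integral double cover of $\pp^1$ of arithmetic genus $f_1/2 - 1$.
\item If $g \geq 6$ and $\alpha$ factors through a smooth curve of genus $1$, then $(f_1,f_2) = (4,g-1)$ and $\det q_2 = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y = \{q_2 = 0\}$. It is a conic bundle over $\pp^1$. It is smooth along $C$, because $C$ is a smooth Cartier divisor on it.

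(1) The inequality is clear. The general fiber of $Y$ is smooth and $C$ meets every component of every fiber, so $Y$ is normal. Both $Y$ and its minimal resolution $\widetilde{Y}$ are genus $0$ fibrations, so the Leray spectral sequence shows that the singularities are rational. Being Gorenstein, they are rational double points. If $R$ is the class of a fiber and $K$ the canonical class of $\widetilde{Y}$, adjunction gives
\[K^2 = 8 - (2f_1 - f_2), \qquad C = -2K + (f_1 - 4)R.\]

Thus $\widetilde{Y}$ is obtained from a Hirzebruch surface $\mathbb{F}_a$ by $2f_1 - f_2$ blow-ups. If there is at least one blow-up, an elementary transformation lets us take $a$ odd. For $a$ odd, $\mathbb{F}_a$ has a class $h$ with $h \cdot R = 1$, $h^2 = 1$ and $h \cdot K = -3$. For $a$ even, it has one with $h \cdot R = 1$, $h^2 = 2$ and $h \cdot K = -4$. By Riemann--Roch, $h$ has at least $3$, respectively $4$, sections. They restrict injectively to $C$ because $(h - C) \cdot R < 0$. Finally $h \cdot C$ equals $f_1 + 2$, respectively $f_1 + 4$.

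(2) Since $C$ is reduced, $q_2$ has generic rank $2$. Its kernel is a line subbundle $N \subset E^\vee$. The surface $Y$ is singular along $\pp N$, so $\pp N$ misses $C$. Hence $q_1|_N$ vanishes nowhere, and $\deg N = -f_1/2$. Projection from $\pp N$ maps $C$ onto the double cover $\{q_2 = 0\} \subset \pp(E^\vee/N)$. Its discriminant has degree $2(g + 3 - f_1/2) - 2f_2 = f_1$.

(3) Factor $\alpha$ as $C \to \Gamma \to \pp^1$, and call the second map $\delta$. Let $\O_\Gamma \oplus N^{-1}$ be the pushforward of $\O_C$ to $\Gamma$. Then $E = \O(2) \oplus E'$, where $E' = \delta_*(N \otimes \omega_\delta)$ has degree $g+1$. The line bundle $N \otimes \omega_\delta$ pulls back to $\omega_\alpha$, and it embeds $\Gamma$ in $\pp E'^\vee$. The equation of $\Gamma$ is a subbundle $q: \O(j) \to \Sym^2E'$. Its discriminant has degree $2(g+1) - 2j = 4$, so $j = g-1$. Since $q$ vanishes on $C$, it gives a subbundle $\O(g-1) \subset F$ with quotient $\O(4)$. Hence $F = \O(4) \oplus \O(g-1)$, and $q_2 = q$ has rank at most $2$.
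\end{proof}

\subsection{Bielliptic curves} \label{biell}
For $g \geq 2$, let $\B$ be the stack of double covers $\nu: C \to \Gamma$ of a genus $1$ curve, together with a point $o \in \Gamma$ such that $\nu_*\O_C = \O \oplus N^{-1}$ with $N \cong \O((g-1)o)$ on fibers. It is finite over $\sM_g$, and its image is the bielliptic locus. It is also open in the vector bundle with fiber $H^0(N^2)$ over $\sM_{1,1} \times \mathrm{B}\Gm$. So it is smooth and irreducible of dimension $2g-2$.

Write $\sigma$ for the involution and $\Delta^\sigma \subset \B \times \sC^2$ for its graph. We have $c_1(N) = (g-1)o + t$ for some $t \in A^1(\B)$. Since $A^1(\sM_{1,1}) = 0$, the relative dualizing sheaf of $\Gamma$ has zero first Chern class, and every section of $\Gamma$ has square zero. Therefore
\begin{equation} \label{psiB}
\psi = (g-1)\nu^*o + t, \qquad \kappa_1 = 4(g-1)t,
\end{equation}
and $\psi$ is also the class of the fixed divisor of $\sigma$. In particular, $t$ and $\nu^*o$ are tautological.

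On $\B \times J$, let $y$ be the section of $\Gamma$ for which the norm of $A$ is fiberwise $\O(y - o)$. Set $\tau = y^*o \in A^1(\B \times J)$.

\begin{lem} \label{bgen}
If $3 \leq g \leq 9$, then $A^*(\B \times J)$ is generated by $1$ and $\tau$ as an $R^*(J)$-module.
\end{lem}

\begin{proof}
We first claim that $A^*(\B \times \sC^g)$ is generated by $\kappa_1$ and the classes $\psi_i$, $\Delta_{ij}$, $\Delta^\sigma_{ij}$. By excision, it suffices to prove this on the locus of $n$ distinct points for each $n \leq g$.

Replace $\B$ by the stack of smooth curves $v^2 + av + b = 0$ in the total space of $N$, where $a \in H^0(N)$ and $b \in H^0(N^2)$. Completing the square shows that this is a vector bundle over $\B$. The expressions $av + b$ give all sections of $\nu^*N^2 = \omega_C^2$, and $n \leq 2g-3$ points impose independent conditions on these. So the stack of such curves with $n$ distinct points is open in an affine bundle over an open substack of the $n$th fiber power of the total space of $N$. Its Chow ring is thus generated by $t$ and by the Chow ring of $\Gamma^n$, the fiber power over $\sM_{1,1}$.

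Belorousski \cite{Be} proved that $A^*(\sM_{1,j}) = \qq$ for $j \leq 10$. Since $n \leq 9$, it follows that $A^*(\Gamma^n)$ is generated by the diagonals and the classes $o_i$. The diagonals pull back to $\Delta_{ij} + \Delta^\sigma_{ij}$, so the claim follows from \eqref{psiB}.

The map $\sC^g \to J$ given by $\O((2g-2)\sum x_i) \otimes \omega^{-g}$ is surjective, and its graph is tautological. Hence every class on $\B \times J$ is the pushforward from $\B \times J \times \sC^g$ of a polynomial in $\psi_i$, $\ell_i$, $\sigma^*\ell_i$, $\Delta_{ij}$, $\Delta_{ij}^\sigma$ with coefficients in $R^*(J)$. We push forward one point $x_j$ at a time. If a monomial contains $\Delta_{ij}$ or $\Delta^\sigma_{ij}$, this amounts to substituting $x_i$ or $\sigma x_i$ for $x_j$ in the other factors. The result has the same form, because any further factor $\Delta_{ij}$ or $\Delta^\sigma_{ij}$ becomes $\pm\psi_i$. Otherwise we obtain a factor $f_*(\psi^a\ell^b(\sigma^*\ell)^c)$. So, with $\eta = \ell + \sigma^*\ell$, the ring $A^*(\B \times J)$ is generated by the classes $f_*(\psi^a \ell^b \eta^c)$.

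We have $\eta = \nu^*\nu_*\ell$. The normalization $f_*(\psi\ell) = 0$ and \eqref{psiB} show that $\nu_*\ell$ vanishes along $o$. Hence $\nu_*\ell = y - o - \tau$. From $y^2 = o^2 = 0$ and $y \cdot o = \tau y = \tau o$, we get
\begin{equation} \label{poinc}
\tau^2 = 0, \qquad (\nu_*\ell)^2 = -2\tau \cdot o, \qquad (\nu_*\ell)^3 = 0.
\end{equation}
So $R' = R^*(J) + R^*(J)\tau$ is a ring, and it contains $f_*(\psi^a\ell^b\eta^c)$ for $c \neq 1$. For $c = 1$, use
\[f_*(\psi^a\ell^{b+1}) = f_*\big(\psi^a(\sigma^*\ell)^{b+1}\big) = f_*\big(\psi^a(\eta - \ell)^{b+1}\big).\]
Expanding the right side shows that $(b+1)f_*(\psi^a\ell^b\eta) \in R'$.
\end{proof}

It remains to push forward $1$ and $\tau$. As Canning and Larson \cite{CL789} do for $\sM_g$, we use splitting loci on the Hurwitz stack. To reach $\tau$, we need the class of the locus of bielliptic pencils on the Hurwitz stack itself.

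\begin{prop} \label{bgood}
Let $7 \leq g \leq 9$, and let $U \subset \sM_g$ be the locus of curves of gonality at least $4$. Then the bielliptic locus is good in $U$.
\end{prop}

\begin{proof}
Bielliptic curves lie in $U$ by the Castelnuovo--Severi inequality. Let $q: V \to \B$ be the universal curve $\Gamma$. Sending $w \in \Gamma$ to the pencil $\nu^*|w + o|$ defines a finite map $V \to \H_4|_U = G^1_4|_U$. Its image $Z$ is the locus of covers that factor through a curve of genus $1$. It is irreducible of dimension $2g-1$, hence of codimension $4$.

We claim that $[Z]$ is tautological. By Lemma \ref{conic}(1) and (2), $\rho$ maps $\H_4|_U$ into the open substack $\N' \subset \N_4$ where $f_1 \geq 4$. Let $\iota: \Sigma \hookrightarrow \N'$ be the locus where $(f_1,f_2) = (4,g-1)$. It is closed and smooth of codimension $h^1(\End F) = g-6$. Over $\Sigma$, let $F_2 \subset F$ be the line subbundle of degree $g-1$. Then
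\[\mathcal{D} = \pi_*\big((\det E)^2 \otimes F_2^{-3}\big)\]
is a vector bundle of rank $10 - g$, and $\det q_2$ is a section of its pullback to $\rho^{-1}(\Sigma)$. By Lemma \ref{conic}(2) and (3), the zero locus of this section has support $Z$. Its codimension $4 = (g-6) + (10-g)$ is the expected one. So $\rho^*\iota_*c_{10-g}(\mathcal{D})$ is a positive multiple of $[Z]$, and the claim follows from Lemma \ref{ce}.

It follows that $[V]$ pushes forward to a tautological class on $\Gr^1_4|_U$. By Lemma \ref{funct}, any class on $V \times J$ pulled back from $R^*(\Gr^1_4 \times J)$ pushes forward to a tautological class on $U \times J$.

Let $\ell'$ be the distinguished class of $\Gr^1_4$. By \eqref{ell} and \eqref{psiB}, its pullback to $V \times \sC$ is $\nu^*(w + o) - w^*o$ plus a multiple of $t$. Thus $f_*(\ell'^2)$ is $-4w^*o$ plus a multiple of $t$, and $f_*(\ell'\ell) = w^*\nu_*\ell$. Using \eqref{poinc}, we obtain
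\[q_*f_*(\ell'^2) = -4, \qquad q_*\big(f_*(\ell'\ell)^2\big) = -2\tau.\]
So $1$ and $\tau$ both push forward to tautological classes on $U \times J$. We conclude by Lemma \ref{bgen}.
\end{proof}

\section{Plane models} \label{plane}

Suppose that $\phi: C \to \pp^2$ is birational onto a curve of degree $e$. Its \emph{multiplicity sequence} $\bm = (m_1 \geq \cdots \geq m_r)$ lists the multiplicities of the singular points of the image, including the infinitely near ones. Multiplicities do not increase under blowing up, so the points can be blown up in this order. We have
\begin{equation} \label{delta}
\sum \binom{m_i}{2} = \delta, \qquad \text{where } \delta = \binom{e-1}{2} - g.
\end{equation}
The multiplicity of the image at a point $s$ is the degree of the divisor $\phi^{-1}(s)$. We say that $\phi$ \emph{contracts} a divisor $D$ if $D \subset \phi^{-1}(s)$ for some $s$.

Let $U \subset \sM_g$ be an open substack of curves with no $g^2_{e-1}$, and let $G = G^2_e|_U$. All nets in $G$ are base point free.

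\begin{prop} \label{planeprop}
Let $G'$ be either $G$ itself or the closed locus of nets that contract a divisor of degree $3$. Suppose that every net in $G'$ is birational onto its image and satisfies $\sum m_i < 3e$. Then the image of $G'$ is good in $U$.
\end{prop}

The proof occupies the rest of this section. Let $G_{\bm} \subset G'$ be the locus with multiplicity sequence $\bm$, and order lexicographically the finitely many sequences that occur. Fix one of them. By descending induction, we may assume that the union $G_{>\bm}$ of the loci with larger sequence is closed and good in $\Gr^2_e|_U$. Let $X^\circ$ be its complement. By (G1) and (G2), it suffices to show that $G_{\bm}$ is closed and good in $X^\circ$.

\subsection{Marking the singular points}
Put $X_i = X^\circ \times \sC^{(m_1)} \times \cdots \times \sC^{(m_i)}$. We construct closed substacks $Z_i \subset X_i$, families of smooth surfaces $Y_i \to Z_i$, and maps $\phi_i: Z_i \times \sC \to Y_i$. Start with $Z_0 = G \cap X^\circ$ and $Y_0 = \pp S^\vee$.

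Let $Z_i \subset Z_{i-1} \times \sC^{(m_i)}$ be the closed substack where $\phi_{i-1}$ contracts the universal divisor $D_i$, necessarily to a unique section $s_i$. Let $Y_i$ be the blow-up along $s_i$ of the pullback of $Y_{i-1}$.

The net at a point of $Z_i$ lies in $G'$, because $m_1 \geq 3$ if $G' \neq G$. So it is birational. If the multiplicity at $s_i$ exceeded $m_i$, the net would lie in $G_{>\bm}$, which has been removed. Hence $\phi_{i-1}^{-1}(s_i) = D_i$ on each fiber. The same then holds in the family, since the ideal of the left side is $\I_{D_i}$ times an ideal that is trivial on fibers. Thus $\phi_{i-1}$ lifts to a map $\phi_i$, and the exceptional divisor pulls back to $D_i$.

By \eqref{delta}, $\phi_r$ is an embedding, and the image of $Z_r$ in $X^\circ$ is $G_{\bm}$. In particular, $G_{\bm}$ is closed. By (G2), it remains to check the hypotheses of Proposition \ref{criterion}(a) for
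\[V = Z_r, \qquad M = A^3\big(-\textstyle\sum D_i\big), \qquad \mu = 3e - \sum m_i > 0.\]

\subsection{Classes coming from the surfaces} \label{surfclasses}
Let $\Y_0 = \mathrm{B}\GL_3$, and let $\Y_i$ parametrize a plane $\pp S^\vee$ with a sequence of $i$ point blow-ups. Since $\Y_{i+1}$ is the universal surface over $\Y_i$, the stack $\Y_i$ is smooth and irreducible of dimension $2i - 9$. Let $H, E_1, \ldots, E_i$ be the hyperplane class and the total transforms of the exceptional divisors, and let $\Y_i[n]$ be the $n$th fiber power of the universal surface over $\Y_i$.

By the projective bundle and blow-up formulas, $A^*(\Y_i[n])$ is generated by the Chern classes of $S$ and by the pullbacks of $H$ and the $E_j$ along the $n$ points and along the centers $s_a$ (with $j < a$). The map $\phi_i$ induces a map $Z_i \times \sC^n \to \Y_i[n]$. We have $\phi_i^*\O(H) = A$ and $\phi_i^*\O(E_j) = \O(D_j)$. Moreover, for a line bundle $N$ on $Y_{a-1}$, taking the norm along $D_a$ gives
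\[(s_a^*N)^{m_a} \cong \langle \O(D_a), \phi_{a-1}^*N \rangle.\]
Therefore \emph{every class in $A^*(\Y_i[n])$ acts on $A_*(Z_i \times \sC^n)$ as the restriction of a tautological class on $X_i \times \sC^n$}.

\subsection{The Chow ring of $V_n$}
A point of $V$ gives a surface $Y \in \Y_r$ and a smooth curve $C \in U$ in the linear system $|eH - \sum m_iE_i|$. Conversely, such a pair determines the net and the divisors $D_i = E_i|_C$. These constructions are mutually inverse in families, once we add the trivialization of $\langle A, \omega \rangle$ that normalizes $A$. So $V$ is a $\Gm$-torsor over the stack of such pairs.

On each curve we have $M = \omega_Y^{-1}|_C$. For distinct points with sum $D$, adjunction thus gives
\[0 \to \O_Y \to \O_Y(C) \otimes \I_D \to \omega_C \otimes M(-D) \to 0.\]
At points of $V_n$, the outer terms have no higher cohomology. Hence $V_n$ is a $\Gm$-torsor over an open substack of a projective bundle over an open substack of $\Y_r[n]$. Taking $n = 0$, we see that $V$ is smooth and irreducible, with
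\begin{equation} \label{dimV}
\dim V = (2r - 9) + (g - 1 + \mu) + 1 = 3e + g - 9 + \sum (2 - m_i).
\end{equation}

The ring $A^*(V_n)$ is generated by $A^*(\Y_r[n])$ and by the hyperplane class $\xi$ of the projective bundle, which is pulled back from $V$. On the universal curve, adjunction reads
\[\psi = \phi_r^*\big(c_1(\omega_{Y_r/V}) + eH - \textstyle\sum m_iE_i\big) + f^*\xi.\]
Multiplying by $\psi$ and pushing forward shows that $\xi$ is tautological. By Section \ref{surfclasses}, all of $A^*(V_n)$ is tautological.

\subsection{The class of $V$}
The following notion lets us avoid estimating the dimensions of the intermediate stacks. Let $W$ be closed in an open substack of a standard stack. Say that $W$ \emph{carries a tautological $n$-cycle} if all components of $W$ have dimension at least $n$, and there is an $n$-cycle on $W$, with tautological class in the ambient stack, in which every $n$-dimensional component has positive coefficient.

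By \eqref{expdim}, the localized top Chern class gives a tautological $(3e+g-9)$-cycle on $Z_0$.

\begin{lem} \label{residual}
If $Z_{i-1}$ carries a tautological $n$-cycle, then $Z_i$ carries a tautological $(n + 2 - m_i)$-cycle.
\end{lem}

\begin{proof}
Write $\phi = \phi_{i-1}$. Let $W_j \subset Z_{i-1} \times \sC^j$ be the locus where $\phi$ contracts $x_1 + \cdots + x_j$. Then $W_1 = Z_{i-1} \times \sC$ carries a tautological $(n+1)$-cycle. We show that a tautological $k$-cycle $w$ on $W_j$ gives a tautological $(k-1)$-cycle on $W_{j+1}$.

On $W_j \times \sC$, consider the map $\varphi = (\phi(x_1), \phi(x_{j+1}))$ to $\Y_{i-1}[2]$. The preimage of the diagonal $\Delta_Y$ contains the Cartier divisor $D = \sum_{a \leq j} \Delta_{a,j+1}$, and the residual subscheme is $W_{j+1}$. In particular, $W_{j+1}$ is locally defined by two equations in $W_j \times \sC$. So its components have dimension at least $k-1$. Moreover, the generic point of a component of dimension $k-1$ does not lie over any component of $W_j$ of dimension greater than $k$.

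Apply the residual intersection formula \cite[Theorem 9.2]{Fu} to each component of $f^*w$. If $T$ is the pullback of the normal bundle of $\Delta_Y$, we obtain a $(k-1)$-cycle on $W_{j+1}$ whose class in $W_j \times \sC$ is
\[\big(\varphi^*[\Delta_Y] - D \cdot (c_1(T) - D)\big) \cap f^*w.\]
Its class in the ambient stack is tautological by Section \ref{surfclasses}. The coefficient of a $(k-1)$-dimensional component of $W_{j+1}$ is a combination of Samuel multiplicities along $k$-dimensional components of $W_j$, with the positive coefficients of $w$. It is therefore positive.

Thus $W_{m_i}$ carries a tautological $(n + 2 - m_i)$-cycle. Push it forward along the finite surjection $W_{m_i} \to Z_i$, using Lemma \ref{funct}.
\end{proof}

By Lemma \ref{residual} and \eqref{dimV}, the irreducible stack $V$ carries a tautological cycle of dimension $\dim V$. Hence $[V]$ is tautological. This completes the proof of Proposition \ref{planeprop}. \qed

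\section{Genus at most nine} \label{low}

\subsection{The general curve of genus nine}

\begin{prop} \label{mukai}
Let $U \subset \sM_9$ be the locus of curves with no $g^1_5$. Then $A^*(U \times J)$ is tautological.
\end{prop}

\begin{proof}
Let $\Sigma \subset \pp^{13}$ be the Lagrangian Grassmannian $LG(3,6)$. By Mukai \cite{Mu}, the curves in $U$ are exactly the transverse intersections $\Sigma \cap \pp^8$, and these are canonically embedded. Let $\Omega \subset \Gr(9,14)$ be the set of transverse subspaces. Canning and Larson \cite{CL789} show that $V = [\Omega/\Sp_6] \to U$ is a $\mu_2$-gerbe and that $A^*(U)$ is tautological. We apply Proposition \ref{criterion}(b) to $V$, with $X = \sM_9$.

Let $\E$ be the rank $3$ quotient bundle on $\Sigma$, so that $\det \E = \O(1)$ and $T_\Sigma = \Sym^2\E$. Let $Q$ be the rank $5$ quotient bundle on $\Gr(9,14)$. The normal bundle of the universal curve is $\det \E \otimes f^*Q$. So on $V \times \sC$ we have
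\[\mathrm{ch}(\Sym^2\E) = e^{-\psi} + e^{c_1(\E)} f^*\mathrm{ch}(Q).\]
The degree one part gives $c_1(\E) = \psi - f^*c_1(Q)$, so the right side is tautological. Now $\mathrm{ch}_j(\Sym^2\E)$ equals $(3 + 2^{j-1})\mathrm{ch}_j(\E)$ plus a polynomial in lower Chern characters. Hence all Chern classes of $\E$ are tautological on $V \times \sC$.

By geometric Riemann--Roch, condition (b) says that $x_1, \ldots, x_n$ are linearly independent in $\pp^{13}$. So $V_n$ is empty for $n > 9$. For $n \leq 9$, it is open in a $\Gr(9-n, 14-n)$-bundle over an open substack of $[\Sigma^n/\Sp_6]$. Its Chow ring is then generated by $A^*(\mathrm{B}\Sp_6)$, the Chern classes of $Q$, and the Chern classes of $\E$ at the $n$ points. The first two kinds of classes are pulled back from $V$, so all of them are tautological.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $g \leq 9$}
Using (G1), we remove good loci from $\sM_g$ until nothing is left. At each step, $U$ denotes the open substack that remains. To check the inequality in Proposition \ref{planeprop}, note that \eqref{delta} gives
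\begin{equation} \label{bounds}
\sum m_i \leq 2\delta, \qquad \text{and} \qquad \sum m_i \leq 2\delta - 3 \quad \text{if } m_1 \geq 3.
\end{equation}

First remove the curves of gonality at most $3$, by Theorem \ref{trig}. This finishes $g \leq 4$.

\subsubsection*{Genus $5$ and $6$}
In genus $6$, every $g^2_5$ over $U$ embeds the curve as a smooth quintic. Remove these curves by Proposition \ref{planeprop}.

In either genus, an unbalanced cover has $f_1 \leq 3$. Since $C$ is not hyperelliptic, Lemma \ref{conic} leaves two possibilities. One is $(f_1,f_2) = (3,5)$ in genus $5$, with a $g^2_5$. The other is $(3,6)$ in genus $6$, with a $g^2_5$ or a $g^3_7$. A $g^2_5$ in genus $5$ and a $g^3_7$ in genus $6$ are residual to a $g^1_3$. So all degree $4$ covers over $U$ are balanced. Every curve of genus $5$ or $6$ has a $g^1_4$, so Proposition \ref{balanced} finishes these cases.

\subsubsection*{Sextics and septics}
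Now let $7 \leq g \leq 9$. Remove the bielliptic curves by Proposition \ref{bgood}.

No remaining curve has a $g^2_5$. Every $g^2_6$ over $U$ is birational, since otherwise $C$ would be a double cover of a cubic or a triple cover of a conic. Here $\sum m_i \leq 2(10-g) < 18$, so Proposition \ref{planeprop} removes the curves with a $g^2_6$.

Every $g^2_7$ over the new $U$ is base point free, and hence birational because $7$ is prime. Here $\sum m_i \leq 2(15-g) < 21$, so we may remove the curves with a $g^2_7$. Every curve of genus $7$ has one, which finishes $g = 7$.

\subsubsection*{Tetragonal curves}
Let $g = 8$ or $9$. An unbalanced cover has $f_1 \leq 5$. By Lemma \ref{conic}, the curve is then hyperelliptic or bielliptic, or it has a $g^2_7$, or $(f_1,f_2) = (4,8)$ and it has a $g^3_8$. In the last case it again has a $g^2_7$. So all covers over $U$ are balanced, and Proposition \ref{balanced} removes the remaining tetragonal curves.

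\subsubsection*{Pentagonal curves}
Take $e = 8$, and let $G'$ be the locus of nets that contract a divisor of degree $3$. A net over $U$ that is not birational has as its image a conic or a quartic. A conic or a singular quartic would give a $g^1_4$ on $C$, and a double cover of a smooth quartic contracts no divisor of degree $3$. So all nets in $G'$ are birational. By \eqref{bounds},
\[\sum m_i \leq 2(21 - g) - 3 \leq 23 < 24.\]
By Proposition \ref{planeprop}, the image of $G'$ is good.

We claim that this image contains every $C \in U$ with a pencil $A$ of degree $5$. It suffices to find a divisor $D$ of degree $3$ that imposes at most two conditions on $|\omega \otimes A^{-1}|$. Indeed, Riemann--Roch then shows that $|A(D)|$ is a $g^2_8$, and it contracts $D$.

For $g = 8$, the series $|\omega \otimes A^{-1}|$ is a $g^3_9$. Subtracting a general point $x$ gives a $g^2_8$, which is not an embedding because $g \neq 21$. So some divisor $D'$ of degree $2$ imposes at most one condition on it, and we take $D = x + D'$.

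For $g = 9$, the series is a $g^4_{11}$. The required divisors form a degeneracy locus of expected dimension zero in $C^{(3)}$. By Berzolari's trisecant formula \cite[Section VIII.4]{ACGH}, its virtual degree is
\[\binom{11-2}{3} - 9(11 - 4) = 21.\]
This is nonzero, so the locus is nonempty and the claim follows.

Every curve of genus $8$ has a $g^1_5$, which finishes $g = 8$. In genus $9$, the remaining curves have no $g^1_5$, and Proposition \ref{mukai} applies. \qed

\section{Genus at least ten} \label{high}

\subsection{Genus ten}
The tautological ring is finite dimensional in each codimension, so the following proves Theorem \ref{main} for $g = 10$. The holomorphic form in the proof is constructed by a different route in \cite[Section 3]{CH}.

\begin{prop}
For $g = 10$, the group $A_0(J)$ is infinite dimensional.
\end{prop}

\begin{proof}
By \cite[Theorem 1.6]{FP}, the stack $\Mbar_{10}$ has an effective divisor of class $7\lambda - \sum b_i\delta_i$ with all $b_i \geq 1$. Its canonical class is $K = 13\lambda - 2\sum\delta_i$ \cite{HM}, and its Picard group is torsion free \cite{AC}. Doubling the divisor shows that $K \otimes \lambda$ has a nonzero section $s$.

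Let $J^\circ \subset J$ be the open subvariety lying over curves without automorphisms. Its canonical bundle is $p^*(K \otimes \lambda)$, so $s$ gives a nonzero top form $\Theta$ on $J^\circ$. In a chart of $\Mbar_{10}$, write $s = s_0\, dt \otimes \omega_1 \wedge \cdots \wedge \omega_{10}$, where the $\omega_a$ form a frame of the Hodge bundle. The integral of $|\Theta|^2$ over a fiber of $p$ is a constant times
\[|s_0\,dt|^2 \det\Big(i\int_C \omega_a \wedge \bar\omega_b\Big).\]
The determinant grows at most like a power of a logarithm along the boundary. Hence $\Theta$ is square integrable, and so it extends holomorphically to a smooth projective compactification $\overline{J}$ of $J^\circ$.

If $A_0(J^\circ)$ were finite dimensional, then $A_0(\overline{J})$ would be supported on a proper closed subset. By Bloch and Srinivas \cite{BS}, $\overline{J}$ would then have no holomorphic top form. So $A_0(J^\circ)$ is infinite dimensional, and it is a quotient of $A_0(J)$.
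\end{proof}

\subsection{A cycle in genus two}
Let $B_{g,n} \subset \sM_{g,2n}$ be the locus where some bielliptic involution exchanges $x_{2i-1}$ and $x_{2i}$ for all $i$. It is irreducible of codimension $g - 1 + n$.

In genus $2$, let $\iota$ be the hyperelliptic involution. Let $\Omega \subset \sM_{2,2m}$ be the open substack where $x_i \neq \iota x_j$ for all $i$ and $j$, including $i = j$. Since $A^*(\sM_2) = \qq$, the class $\psi$ is proportional to the Weierstrass divisor. So the $\psi$ and $\kappa$ classes of positive codimension vanish on $\Omega$.

\begin{lem} \label{genus2}
If $m \geq 10$ is even, then $[B_{2,m}] \neq 0$ in $A^{m+1}(\Omega)$.
\end{lem}

\begin{proof}
Let $\sM_2^{\mathrm{ct}}$ be the stack of curves of compact type, and let $\vv = R^1f_*\qq$. Let $b: I \to \sM_2^{\mathrm{ct}}$ be the component of the inertia stack that contains the bielliptic pairs $(C,\sigma)$. It is smooth of dimension $2$, and $b$ is finite.

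Let $\ww \subset \End\vv = \vv^{\otimes 2}$ be the rank $5$ summand of traceless self-adjoint endomorphisms, and let $q \in \Sym^2\ww$ be its invariant tensor. Then
\[\vv_{m,m} = \Sym^m\ww \,/\, q \cdot \Sym^{m-2}\ww\]
is the irreducible local system of highest weight $(m,m)$. The action of $\sigma$ on $H^1(C)$ is a section of $b^*\ww$. Its $m$th power has a Gysin image
\[\epsilon = b_*(\sigma^m) \in H^2(\sM_2^{\mathrm{ct}}, \vv_{m,m}).\]
We show that the vanishing of $[B_{2,m}]$ on $\Omega$ would force $\epsilon$ to vanish on $\sM_2$, and then that $\epsilon$ does not vanish there.

\emph{Step 1.} On $\sC^{2m}$ over $\sM_2$, consider the projector $\Pi = \prod_i \frac12(1 - \iota_i)$. The anti-invariant part of $Rf_*\qq$ is $\vv[-1]$, so
\[\Pi H^{2m+2}(\sC^{2m}) = H^2(\sM_2, \vv^{\otimes 2m}).\]
Composing the cycle class map with $\Pi$ and with $\vv^{\otimes 2m} \to \ww^{\otimes m} \to \vv_{m,m}$ gives a map
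\[P: A^{m+1}(\sC^{2m}) \to H^2(\sM_2, \vv_{m,m}).\]
It sends $b_*(\Delta^\sigma_{12} \cdots \Delta^\sigma_{2m-1,2m})$ to $\pm\epsilon|_{\sM_2}$. This cycle restricts on $\Omega$ to a positive multiple of $[B_{2,m}]$. So it suffices to show that $P$ kills the classes supported on the complement of $\Omega$.

A class supported on $x_i = \iota x_i$ is invariant under $\iota_i$, so $\Pi$ kills it. The divisor $x_i = \iota x_j$ is carried to $\Delta_{ij}$ by $\iota_j$. For a class supported on $\Delta_{ij}$, we may average over $\iota_i\iota_j$. Since $\sC/\iota$ is a family of genus $0$ curves, the averaged class has the form $\Delta_{ij}(\gamma_0 + \gamma_1\psi_i)$, where $\gamma_0$ and $\gamma_1$ come from the other $2m-2$ factors. The second term is supported on $x_i = \iota x_i$. The projection of the first is induced by a map of local systems $\vv^{\otimes(2m-2)} \to \vv^{\otimes 2m}$, and $\vv_{m,m}$ does not occur in $\vv^{\otimes(2m-2)}$. So $P$ kills both terms.

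\emph{Step 2.} Let $\zeta: \sM_{1,1}^2 \to \sM_2^{\mathrm{ct}}$ be the gluing map. Suppose that $\epsilon$ vanishes on $\sM_2$. Then it is a Gysin image from the smooth boundary divisor. So $\zeta^*\epsilon$ is divisible by the first Chern class of the normal bundle, which lies in $H^2(\sM_{1,1}^2, \qq) = 0$. We reach a contradiction by showing that $\zeta^*\epsilon \neq 0$.

Consider an involution of $E_1 \cup E_2$ with trace zero on $H^1$. If it preserves the components, it is $\pm(1,-1)$. It then acts by $-1$ on the smoothing parameter of the node, so it does not lie in $I$. Otherwise it is given by an isomorphism $E_1 \cong E_2$. It then fixes the smoothing parameter and lies in $I$. Hence $b$ is transverse to $\zeta$, and the fiber product is the diagonal $\Delta: \sM_{1,1} \to \sM_{1,1}^2$. So $\zeta^*\epsilon = \Delta_*(\sigma^m)$.

Write $\zeta^*\vv = \vv_1 \oplus \vv_2$. Then $\zeta^*\ww = \qq e \oplus (\vv_1 \otimes \vv_2)$, where $e = (1,-1)$. Along the diagonal, $\sigma$ is a rank $2$ tensor in the second summand. Using $q$ to eliminate $e^2$, we get
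\[\zeta^*\vv_{m,m} = \Sym^m(\vv_1 \otimes \vv_2) \oplus e \cdot \Sym^{m-1}(\vv_1 \otimes \vv_2).\]
Since $m \geq 10$ is even, the Cauchy formula shows that $\Sym^{10}\vv_1 \otimes \Sym^{10}\vv_2$ is a summand of the first term. The component of $\sigma^m$ in it is nonzero, because the $\GL_2 \times \GL_2$-orbit of $\sigma$ is dense and $m$th powers span $\Sym^m$. This component is invariant under the diagonal $\SL_2$. So it is a nonzero multiple of the invariant pairing on $\Sym^{10}\vv_1$.

Therefore, for $\alpha, \alpha' \in H^1_c(\sM_{1,1}, \Sym^{10}\vv_1) \otimes \mathbb{C}$, the pairing of $\zeta^*\epsilon$ with $\alpha \boxtimes \alpha'$ is a fixed nonzero multiple of $\int \alpha \cup \alpha'$. Take $\alpha$ and $\alpha'$ to be compactly supported lifts of the Eichler--Shimura classes of the cusp form of weight $12$ and its conjugate. The integral is then a nonzero multiple of the Petersson norm of that form.
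\end{proof}

\subsection{Proof of Theorem \ref{main} for $g \geq 11$}
Suppose that $A^*(J)$ is tautological, and let $b: \B \to \sM_g$ be as in Section \ref{biell}. Restricting to the zero section shows that $b_*1$ is tautological on $\sM_g$. Next, pull back $b_*f_*(\ell \cdot \sigma^*\ell) \in A^*(J)$ along the map $\sC^2 \to J$ given by $\O(x_1 - x_2)$. The fixed divisor of $\sigma$ has class $\psi$, so the result is
\[(\psi_1 + \psi_2)\, b_*1 - 2\,b_*\Delta^\sigma.\]
Hence $b_*\Delta^\sigma$ is tautological. Thus, for $n = 0$ and $n = 1$, the class $[B_{g,n}]$ is a polynomial in $\psi$ and $\kappa$ classes.

Choose $n \in \{0,1\}$ so that $m = g + n - 2$ is even. Then $m \geq 10$. Let $\xi: \Omega \to \Mbar_{g,2n}$ be the map that glues the first $g-2$ pairs of points. By excision, $[\overline{B}_{g,n}]$ is a polynomial in $\psi$ and $\kappa$ classes plus pushforwards along the boundary gluing maps.

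All of these terms pull back to zero under $\xi$. The $\psi$ and $\kappa$ classes vanish on $\Omega$. The image of $\xi$ misses the separating boundary divisors. The fiber product of $\xi$ with the nonseparating gluing map is a disjoint union of copies of $\Omega$, on each of which the excess class is some $-\psi_{2i-1} - \psi_{2i} = 0$. Hence $\xi^*[\overline{B}_{g,n}] = 0$.

On the other hand, we claim that $\xi^{-1}(\overline{B}_{g,n}) = B_{2,m} \cap \Omega$. A curve in $\overline{B}_{g,n}$ has an involution that exchanges the marked pairs and whose quotient has arithmetic genus $1$. If the curve lies in the image of $\xi$, the involution lifts to the genus $2$ normalization and permutes the $2m$ points. By the definition of $\Omega$, the lift is not hyperelliptic, so it is bielliptic. The quotient of the nodal curve thus has geometric genus $1$ and is smooth. This forces each glued pair to be conjugate. Conversely, an involution that exchanges the two branches at every node fixes the smoothing parameters, so it deforms to a smooth bielliptic curve. This proves the claim.

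The locus $B_{2,m}$ is irreducible of the expected codimension $m + 1 = g - 1 + n$. So $\xi^*[\overline{B}_{g,n}]$ is a positive multiple of $[B_{2,m}]$, which contradicts Lemma \ref{genus2}. This completes the proof of Theorem \ref{main}. \qed

\section{Relations among the generators} \label{rels}

\subsection{Proof of Corollary \ref{structure}}
Let $g \leq 9$ and $n = 2g-1$. The Abel--Jacobi map $a: \sC^{(n)} \to J^n$ is a projective bundle of relative dimension $n-g$. Let $\xi$ be the tautological divisor class on $\sC^{(n)}$ induced by $\sum \psi_i$, which has nonzero degree on the fibers. Then $A^*(\sC^{(n)})$ is free over $A^*(J^n)$ with basis $1, \xi, \ldots, \xi^{n-g}$. By Theorem \ref{main}, it equals $R^*(\sC^{(n)})$, which is the symmetric part of $R^*(\sC^n)$ by Lemma \ref{funct}.

By Looijenga \cite{Lo} and Faber \cite{Fa}, this ring vanishes in codimension greater than $g - 2 + n$ and is one dimensional in that codimension. This gives the first statement of the corollary, and shows that $a_*$ is an isomorphism on the top graded pieces.

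For $g \leq 7$ and all $n$, Yin \cite{Yin} proved by a computer calculation that the pairing of $R^*(\sC^{(n)})$ into codimension $g-2+n$ is perfect. Given $0 \neq \alpha \in A^i(J^n)$, choose $\beta$ so that $a^*\alpha \cdot \beta$ is a nonzero class of top codimension. Then $\alpha \cdot a_*\beta \neq 0$ in $A^{2g-2}(J^n)$. Lemma \ref{degree} gives the result for every $d$. \qed

\subsection{The pairing}
Let $\theta = -\frac12\kb_{-1,2}$ be the theta class on $J$. For $g \leq 9$, the map $p_*$ identifies $A^{2g-2}(J)$ with $R^{g-2}(\sM_g) \cong \qq$, where the values of all monomials in the kappa classes are known \cite{Fa}.

The Fourier transform of $1$ is $(-1)^g[0] = (-\theta)^g/g!$ \cite{DM,Ku}. We pull back this identity along the map $\sC^n \to J$ given by the divisor class $\sum t_a(x_a - \frac{1}{2g-2}\omega)$, for integers $t_a$ divisible by $2g-2$. This gives the polynomial identity
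\begin{equation} \label{wick}
p_*\exp\Big(\sum_a t_a\ell_a\Big) = \frac{1}{g!}\Big(\frac12\sum_{a,b} t_at_bG_{ab}\Big)^g, \qquad G_{ab} = \Delta_{ab} - \frac{\psi_a + \psi_b}{2g-2} + \frac{\kappa_1}{(2g-2)^2},
\end{equation}
where $\Delta_{aa}$ means $-\psi_a$. A monomial $\prod_a \kb_{i_a,j_a}$ is the pushforward of $\prod_a \psi_a^{i_a+1}\ell_a^{j_a}$ from $J \times \sC^n$, so \eqref{wick} computes its image under $p_*$. For $g \leq 7$, the relations in $A^*(J)$ are exactly the polynomials in the kernel of the resulting pairing.

To illustrate, let $g = 3$ and $\gamma = \kb_{-1,3}$. Since $[N]^*\kb_{i,j} = N^j\kb_{i,j}$, the ring has a second grading, in which $\kb_{i,j}$ has \emph{level} $2i + j$. The only nonconstant generators of level at most $1$ are $\theta$ and $\gamma$, and the top class $\kappa_1\theta^3$ has level $2$. So level $0$ has basis $1, \theta, \theta^2, \theta^3$. By duality, level $2$ is $\kappa_1$ times level $0$, and higher levels vanish. Level $1$ is spanned by the classes $\gamma\theta^a$ and is dual to itself, so it is spanned by $\gamma$.

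Finally, \eqref{wick} gives
\[p_*(\ell_1^3\ell_2^3) = 6G_{12}^3 + 9G_{11}G_{12}G_{22}.\]
The classes $G_{12}^3$ and $G_{11}G_{12}G_{22}$ push forward to $\frac74\kappa_1$ and $0$ on $\sM_3$. Since $p_*\theta^3 = 6$, we obtain $\gamma^2 = \frac74\kappa_1\theta^3$. This proves \eqref{genus3}.

\end{document}
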